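\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wo}{w_\circ}
\newcommand{\ev}{\operatorname{ev}}

\title[Fan realizations of subword complexes via three parabolas]
{Fan realizations of subword complexes and multi-associahedra via three parabolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergeron, Ceballos and Labb\'e that the Gale duals of counting matrices realize all spherical subword complexes of type~$A_n$, $n\leq 3$, as complete simplicial fans. These complexes include the multi-associahedra~$\Delta_{2k+4,k}$. The proof reduces the theorem to a comparison of the signs of three quadratic polynomials. It evaluates no determinant, needs no computer, and treats all Coxeter elements and all embeddings at once.
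\end{abstract}

\maketitle

\section{Introduction}

A subword complex records the ways of deleting letters from a word in the generators of a Coxeter group while keeping a reduced expression of a given element. Knutson and Miller~\cite{KM04} defined these complexes, showed that they are balls or spheres, and asked whether the spheres are polytopal. In type~$A$ the spheres include the multi-associahedra~$\Delta_{\ell,k}$, whose facets are the $k$-triangulations of a convex $\ell$-gon~\cite{Jon05,PP12,Stu11}. A weaker question asks for a realization as a complete simplicial fan. Table~\ref{tab:known} collects answers for multi-associahedra. In another direction, polytopality was recently established for the subword complexes of double root free words~\cite{BGS26,Li26}.

\begin{table}[htbp]
\small
\begin{tabular}{|l|l|}
\hline
$\Delta_{\ell,k}$ & Known realization\\
\hline
$k=1$ & polytope (dual associahedron)\\
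$\ell\leq 2k+3$ & polytope \cite{PS09}\\
$\ell\leq 10$ & polytope \cite{BP09,CS22}\\
$\ell=2k+4$ & complete simplicial fan \cite{BCL15} (new proof below)\\
$\ell\leq 13$, except $\Delta_{12,3}$ and $\Delta_{13,3}$ & complete simplicial fan \cite{BCL15,Man18,CS22}\\
\hline
\end{tabular}
\medskip
\caption{Realizations of multi-associahedra.}
\label{tab:known}
\end{table}

Bergeron, Ceballos and Labb\'e~\cite{BCL15} constructed fans for all spherical subword complexes of type~$A_n$ with $n\leq3$, by taking Gale duals of certain counting matrices. Their proof has two halves. The first defines a sign function on reduced expressions and compares it with two tables of sixteen determinants, obtained by computer algebra. This shows that adjacent cones do not overlap. The second reduces to powers of a Coxeter element and separates one cone from all the others, which takes some thirty cases in type~$A_3$. Labb\'e~\cite{Lab20} later gave a structural account of the determinants in the first half, in terms of Schur functions. We are not aware of an earlier proof of the theorem that avoids the two halves.

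In this paper, we replace both halves by one lemma. In type~$A_3$, a vector in the row space of the counting matrix lists values of three quadratic polynomials, one for each generator (Section~\ref{sec:counting}). Unless the polynomials vanish, such a vector cannot be nonnegative on one reduced expression of the longest element and nonpositive on another (Section~\ref{sec:sign}). This says precisely that the cones form a simplicial fan, and completeness follows because the complex is a sphere (Section~\ref{sec:fan}).

Several ingredients have precedents. Polynomial formulas for the entries of the counting matrices appear in~\cite[Appendix~A]{BCL15}, and describing columns by polynomials is the starting point of~\cite{Lab20}. The criterion in Section~\ref{sec:fan} is a form of the standard characterization of triangulations by circuits~\cite[Chapter~4]{DRS10}; see also~\cite[Section~2.2]{CS22}. We prove it in full. Subtracting two representations and examining the signs of the difference imitates the classical uniqueness argument in Chebyshev approximation. What is new here is Lemma~\ref{lem:sign} with its direct proof, together with the uniform description of the row space that makes it applicable.

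\section{Definitions and main results}\label{sec:main}

Let $W$ be the Coxeter group of type~$A_n$, with generators $s_1,\dots,s_n$ and simple roots $\alpha_1,\dots,\alpha_n$. Its longest element~$\wo$ has length $N=n(n+1)/2$. Let $Q=(q_1,\dots,q_r)$ be a word in the generators. By a \emph{reduced expression in~$Q$} we mean a set of positions $w\subseteq[r]$ whose letters spell a reduced expression of~$\wo$.

\begin{definition}[\cite{KM04}]
The faces of the \emph{subword complex} $\SC(Q)$ are the sets $I\subseteq[r]$ that are disjoint from some reduced expression in~$Q$.
\end{definition}

We always assume that $Q$ contains a reduced expression. Then $\SC(Q)$ is a sphere~\cite[Corollary~3.8]{KM04} whose facets have $r-N$ elements. In particular, each face with $r-N-1$ elements lies in exactly two facets. Every spherical subword complex of~$W$ is isomorphic to one of this form~\cite[Theorem~3.7]{CLS14}.

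\begin{definition}
For a matrix $M\in\R^{(r-N)\times r}$ and a face $I$ of $\SC(Q)$, let $C_I$ be the cone spanned by the columns of~$M$ indexed by~$I$. The collection $\F_{Q,M}$ of these cones is a \emph{complete simplicial fan realization} of $\SC(Q)$ if the columns indexed by each face are linearly independent, $C_I\cap C_J=C_{I\cap J}$ for all faces $I$ and~$J$, and the cones cover~$\R^{r-N}$.
\end{definition}

Let $c$ be a Coxeter element, written as a word that uses each generator once. For a positive root $\alpha=\alpha_i+\dots+\alpha_j$, put $S_\alpha=\{s_i,\dots,s_j\}$ and let $c_\alpha$ be the subword of~$c$ on these letters. A \emph{copy} of~$c_\alpha$ in the word~$c^m$ is a set of positions that spells $c_\alpha$ up to commutations.

\begin{definition}[\cite{BCL15}]
The \emph{counting matrix} $D_{c,m}$ has a row for each positive root~$\alpha$ and a column for each position~$j$ of~$c^m$. Its $(\alpha,j)$ entry is the number of copies of~$c_\alpha$ that contain~$j$. If $\varphi$ is an embedding of~$Q$ as a subword of~$c^m$, then $D_\varphi$ is the submatrix with columns $\varphi(1),\dots,\varphi(r)$.
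\end{definition}

A \emph{Gale dual} of a matrix~$D$ is a matrix~$M$ whose rows are a basis of $\ker D$. Thus $\ker M$ is the row space of~$D$. Our goal is the following statement.

\begin{theorem}[{Bergeron--Ceballos--Labb\'e \cite[Theorem~2.7]{BCL15}}]\label{thm:BCL}
Let $\SC(Q)$ be a spherical subword complex of type~$A_n$, where $n\leq3$. For every Coxeter element~$c$, every embedding $\varphi$ of~$Q$ into a power~$c^m$, and every Gale dual $M_\varphi$ of~$D_\varphi$, the collection $\F_{Q,M_\varphi}$ is a complete simplicial fan realization of~$\SC(Q)$.
\end{theorem}

We derive it from a version in which $c$, $m$ and~$\varphi$ do not appear. From now on $n\leq3$.

\begin{definition}
A \emph{timing} of~$Q$ assigns a real number~$t_j$, its \emph{time}, to each position~$j$, so that $t_j<t_k$ whenever $j<k$ and the letters $q_j$ and $q_k$ do not commute.
\end{definition}

\begin{definition}
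Let $V_n$ be the space of tuples $f=(f_1,\dots,f_n)$ of real polynomials of degree less than~$n$ such that
\[
f_1+\dots+f_n \text{ is constant}\qquad\text{and, if $n=3$,}\qquad f_1''=f_3''.
\]
Given a timing, the \emph{evaluation} $\ev(f)\in\R^r$ has $j$th coordinate $f_i(t_j)$, where $q_j=s_i$.
\end{definition}

The spaces $V_1$, $V_2$ and $V_3$ have dimensions $1$, $3$ and $6$, so $\dim V_n=N$.

\begin{theorem}\label{thm:timing}
Let $\SC(Q)$ be a spherical subword complex of type~$A_n$, where $n\leq3$, and fix a timing of~$Q$. Let $D$ be a matrix whose rows are the evaluations of a basis of~$V_n$. Then $D$ has rank~$N$, and $\F_{Q,M}$ is a complete simplicial fan realization of~$\SC(Q)$ for every Gale dual $M$ of~$D$.
\end{theorem}

\begin{example}[Multi-associahedron $\Delta_{2k+4,k}$]
Every word has the timing $t_j=j$. In type~$A_3$ we may then take the $j$th column of~$D$ to be
\[
(1,0,0,\,j,\,0,\,j^2),\qquad (0,1,0,-j,-j,-2j^2),\qquad\text{or}\qquad (0,0,1,\,0,\,j,\,j^2),
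\]
according as $q_j$ is $s_1$, $s_2$ or~$s_3$. For $Q=(s_2,s_1,s_3)^{k+2}$ the complex $\SC(Q)$ is $\Delta_{2k+4,k}$ \cite[Section~2.4]{CLS14}, which is therefore realized by any Gale dual of this matrix.
\end{example}

Other families with real parameters are obtained in~\cite[Section~8]{BCL15} by deforming the fans of Theorem~\ref{thm:BCL}.

\section{Counting matrices and polynomials}\label{sec:counting}

This section identifies the row space of the counting matrix. The relations that define~$V_n$ come from the product rule.

\begin{lemma}\label{lem:counting}
The word $c^m$ has a timing for which the rows of~$D_{c,m}$ are the evaluations of a basis of~$V_n$.
\end{lemma}

\begin{proof}
For $n=1$ the matrix is a single row of ones, and any timing works. Let $n\geq2$. For each generator $s_i\neq s_2$, put $\varepsilon_i=1$ if $s_i$ precedes~$s_2$ in~$c$, and $\varepsilon_i=-1$ otherwise. In the $k$th factor of~$c^m$, give $s_2$ the time~$k$ and give $s_i$ the time $k-\varepsilon_i/2$. Of a letter~$s_i$ and a letter~$s_2$, the one further left has the smaller time, so this is a timing.

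The row of a simple root~$\alpha_i$ is the evaluation of the constant tuple with $1$ in place~$i$ and $0$ elsewhere. Let $\alpha$ be any other positive root, so that $s_2\in S_\alpha$. For $i\in\{1,3\}$ define
\[
g_i(t)=
\begin{cases}
t & \text{if } s_i\in S_\alpha \text{ and } \varepsilon_i=1,\\
m+1-t & \text{if } s_i\in S_\alpha \text{ and } \varepsilon_i=-1,\\
1 & \text{otherwise.}
\end{cases}
\]
A copy of~$c_\alpha$ consists of a letter~$s_2$ and, for each other $s_i\in S_\alpha$, a letter~$s_i$ on the side of it prescribed by~$\varepsilon_i$. If the letter~$s_2$ has time~$k$, there are $g_i(k)$ choices for~$s_i$. The entry of the row at this letter~$s_2$ is therefore $f_2(k)$, where $f_2=g_1g_3$.

If $s_1\in S_\alpha$, the entry at the letter~$s_1$ of time~$t$ is the sum of $g_3(k)$ over all $k\in[m]$ with $\varepsilon_1(k-t)>0$. Since $g_3$ is affine, $g_3(k)$ is its integral over $[k-\frac12,k+\frac12]$. As $t$ is a half-integer, the entry equals
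\[
f_1(t)=\int_t^{m+1/2}g_3\quad\text{if }\varepsilon_1=1,
\qquad\qquad
f_1(t)=\int_{1/2}^{t}g_3\quad\text{if }\varepsilon_1=-1.
\]
If $s_1\notin S_\alpha$, the entries at the letters~$s_1$ vanish and we put $f_1=0$. Define $f_3$ symmetrically; for $n=2$ it is zero and is left out of the tuple. In every case
\[
f_1'=-g_1'g_3,\qquad f_2'=g_1'g_3+g_1g_3',\qquad f_3'=-g_1g_3'.
\]
Hence $f_1+f_2+f_3$ is constant and $f_1''=f_3''=-g_1'g_3'$. Moreover, $f_i$ has degree exactly $|S_\alpha|-1$ if $s_i\in S_\alpha$, and is zero otherwise. So the row of~$\alpha$ is the evaluation of a tuple in~$V_n$.

These $N$ tuples are linearly independent. Indeed, in a linear relation the quadratic terms exclude $\alpha_1+\alpha_2+\alpha_3$. The linear terms in places $1$ and~$3$ then exclude $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$, and the constant terms exclude the simple roots.
\end{proof}

\begin{example}
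For $c=(s_1,s_2)$ and $m=3$ the times are $\frac12,1,\frac32,2,\frac52,3$. The row of $\alpha_1+\alpha_2$ is $(3,1,2,2,1,3)$, the evaluation of $(\frac72-t,\ t)$.
\end{example}

\section{The sign lemma}\label{sec:sign}

Since $\wo$ is the maximum of the Bruhat order, each of its reduced expressions contains, as a subword, a reduced expression of every element of~$W$ \cite[Theorem~2.2.2 and Proposition~2.3.1]{BB05}. In particular, every reduced expression~$w$ in~$Q$ uses all the generators and has the following two properties.
\begin{enumerate}
\item[(a)] For $i\neq j$, it contains the subword $(s_i,s_{i\pm1},\dots,s_j)$ whose indices run monotonically from $i$ to~$j$. Under any timing, the times increase strictly along this subword.
\item[(b)] For $n=3$, it contains $(s_2,s_1,s_3,s_2)$ or $(s_2,s_3,s_1,s_2)$.
\end{enumerate}

\begin{lemma}\label{lem:sign}
Fix a timing of~$Q$, and let $w^+$ and $w^-$ be reduced expressions in~$Q$, possibly equal. If $f\in V_n$ satisfies $\ev(f)\geq0$ on~$w^+$ and $\ev(f)\leq0$ on~$w^-$, then $f=0$.
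\end{lemma}

\begin{proof}
The hypothesis is preserved if we replace $f$ by~$-f$ and exchange $w^+$ with~$w^-$.

\smallskip
\emph{Case 1: all the $f_i$ are affine.}
We may assume that the constant $f_1+\dots+f_n$ is at most~$0$. Let $u_i$ and $v_i$ be the least and the greatest time of a letter~$s_i$ in~$w^+$. Then $f_i\geq0$ on $[u_i,v_i]$. By~(a),
\begin{equation}\label{eq:overlap}
u_i<v_j\qquad\text{for all } i\neq j,
\end{equation}
so $\tau=\max_i u_i$ lies in all these intervals. The numbers $f_i(\tau)$ are nonnegative and their sum is at most~$0$, so they all vanish. The slopes of the~$f_i$ add up to zero. If they were not all zero, we would have $f_i'>0>f_j'$ for some $i$ and~$j$. Then $f_i(u_i)\geq0$ and $f_j(v_j)\geq0$ would give $u_i\geq\tau\geq v_j$, contrary to~\eqref{eq:overlap}. Hence $f=0$.

\smallskip
\emph{Case 2: some $f_i$ is not affine.}
Then $n=3$ and $f_1''=f_3''=-f_2''/2\neq0$. We may assume that $f_1''>0$. Translate the variable, and all the times with it, so that $f_2$ has its maximum at~$0$. Since $f_1+f_2+f_3$ is constant, we obtain
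\[
f_1=\lambda t^2-\mu t+\kappa_1,\qquad
f_2=-2\lambda t^2+\kappa_2,\qquad
f_3=\lambda t^2+\mu t+\kappa_3,
\]
with $\lambda>0$. Exchanging the indices $1$ and~$3$ throughout if necessary, we may also assume that $\mu\geq0$.

By~(b), $w^+$ contains two letters~$s_2$, at times $x<x'$, and letters $s_1$ and~$s_3$ at times $y_1$ and~$y_3$ strictly between $x$ and~$x'$. By~(a), $w^-$ contains letters $s_1,s_2,s_3$ at times $z_1<z_2<z_3$. As $f_2$ is nonnegative at $x$ and~$x'$ and nonpositive at~$z_2$, both $|x|$ and $|x'|$ are at most~$|z_2|$. Therefore
\[
|y_1|<|z_2|\qquad\text{and}\qquad|y_3|<|z_2|.
\]
If $z_2\leq0$, then $z_1<-|y_1|$, and so $f_1(z_1)>f_1(y_1)\geq0$. If $z_2>0$, then $z_3>|y_3|$, and so $f_3(z_3)>f_3(y_3)\geq0$. Both conclusions contradict $\ev(f)\leq0$ on~$w^-$, so this case does not occur.
\end{proof}

\section{Fan realizations}\label{sec:fan}

The following standard criterion turns the sign lemma into a fan.

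\begin{lemma}\label{lem:fan}
Let $\SC(Q)$ be spherical and let $M\in\R^{(r-N)\times r}$. Suppose that zero is the only vector of $\ker M$ that is nonnegative on some reduced expression in~$Q$ and nonpositive on some reduced expression in~$Q$. Then $\F_{Q,M}$ is a complete simplicial fan realization of~$\SC(Q)$.
\end{lemma}

\begin{proof}
A vector supported on a face vanishes on a reduced expression. If it lies in $\ker M$, it is zero by hypothesis. So the columns indexed by a face are linearly independent.

Let $I$ and $J$ be faces. Write a point of $C_I\cap C_J$ as $Mx=My$, where $x,y\geq0$ are supported on $I$ and~$J$ respectively. The vector $x-y\in\ker M$ is nonnegative on a reduced expression disjoint from~$J$, and nonpositive on one disjoint from~$I$. Hence $x=y$, and this vector is supported on $I\cap J$. Thus $C_I\cap C_J=C_{I\cap J}$.

It remains to prove completeness. Put $d=r-N$, let $U$ be the union of all the cones, and let $X$ be the complement in~$\R^d$ of the cones of codimension at least two. The set~$U$ is closed, and $X$ is connected and dense. A point $p\in U\cap X$ lies in the relative interior of a cone~$C_I$ with $|I|=d$ or $|I|=d-1$. In the first case $p$ is interior to~$U$. In the second case $I$ lies in two facets. Their cones meet only in~$C_I$, so near~$p$ they are the two opposite half-spaces bounded by the span of~$C_I$. Again $p$ is interior to~$U$. Thus $U\cap X$ is open and closed in~$X$, and it is nonempty because $U$ contains a $d$-dimensional cone. It follows that $X\subseteq U$, and so $U=\R^d$.
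\end{proof}

\section{Proof of Theorems~\ref{thm:BCL} and~\ref{thm:timing}}

\begin{proof}[Proof of Theorem~\ref{thm:timing}]
The word~$Q$ contains a reduced expression, so the linear map $\ev\colon V_n\to\R^r$ is injective by Lemma~\ref{lem:sign}. Hence $D$ has rank~$N$, the matrix~$M$ has $r-N$ rows, and $\ker M=\ev(V_n)$. By Lemma~\ref{lem:sign} again, $M$ satisfies the hypothesis of Lemma~\ref{lem:fan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BCL}]
Take the timing of~$c^m$ from Lemma~\ref{lem:counting}, and give position~$j$ of~$Q$ the time of~$\varphi(j)$. This is a timing of~$Q$ for which the rows of~$D_\varphi$ are the evaluations of a basis of~$V_n$. Theorem~\ref{thm:timing} applies.
\end{proof}

\begin{remark}
The restriction $n\leq3$ cannot be dropped from Theorem~\ref{thm:BCL}: in type~$A_4$ the counting matrices have vanishing minors on some reduced expressions~\cite[Section~9]{BCL15}. The argument above makes no claim about polytopality, and many of the fans of Theorem~\ref{thm:BCL} are not normal fans of polytopes~\cite[Section~7]{BCL15}.
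\end{remark}

\end{document}
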